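\documentclass{article}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}

\def\lra{\longrightarrow}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}

\newcommand{\id}{\mathsf{id}}
\newcommand{\Coh}{\mathsf{Coh}}
\newcommand{\slt}{\mathfrak{sl}(2)}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\mcG}{\mathcal{G}}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcU}{\mathcal{U}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\UzeroA}{\mcU^0_{\mcA}}
\DeclareMathOperator{\ch}{ch}

\newcommand{\bmat}[3]{\begin{bmatrix} #1 ; #2 \\ #3 \end{bmatrix}}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{definition}[thm]{Definition}

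\title{Hilbert polynomials and the categorified Cartan subalgebra\\ for quantum $\slt$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Khovanov's theorem that the Lusztig integral form of the quantum Cartan subalgebra for $\slt$ is the Grothendieck ring of a colimit of categories of equivariant coherent sheaves on projective spaces. The isomorphism takes a sheaf to its equivariant Hilbert polynomial. The proof needs no basis of the integral form and no relations among its generators.
\end{abstract}

\tableofcontents

\section{Introduction}

Khovanov~\cite{Kh2} recently built an abelian monoidal category $\Coh^T_{\PP}$ out of $T$-equivariant coherent sheaves on projective spaces, where $T=\mathbb{G}_m$, and proved that its Grothendieck ring is the Lusztig integral form $\UzeroA$ of the Cartan subalgebra of quantum $\slt$. His proof, the only one we know of, goes through an auxiliary ring $R$ given by generators and relations. In~\cite{Kh1}, $R$ is identified with the sum of the equivariant Grothendieck groups of all $\PP^n$, by splitting pushforwards of line bundles with the help of Horrocks' criterion. In~\cite{Kh2}, $R$ is identified with a Rees algebra of $\UzeroA$, using a basis, a lowering relation and a $q$-Pfaff--Saalsch\"utz multiplication rule due to Guti\'errez, Mart\'inez, Szwej and Wildon~\cite{GMSW}. The kernel of $R\to\UzeroA$ is then computed and compared with the colimit.

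Here we write the isomorphism down directly and use none of these steps. To an equivariant coherent sheaf $\mcF$ on $\PP^n$ we assign the Laurent polynomial $P_{\mcF}(K)$ with
\[
P_{\mcF}(q^{-d-1})=(-1)^n\ch H^0(\PP^n,\mcF(d)),\qquad d\gg 0,
\]
where $\ch$ is the $T$-character. This assignment is multiplicative by the K\"unneth formula, and it takes line bundles to Lusztig's generators by the $q$-binomial theorem. A single free resolution shows both that line bundles span the Grothendieck group and that $P_{\mcF}$ determines the class of $\mcF$. This gives Theorem~\ref{thm_main}, which is~\cite[Theorem~3.6]{Kh2}. The outside facts used in its proof are Hilbert's syzygy theorem and basic properties of coherent sheaves on projective space. In Section~\ref{sec_Delta} the same polynomials give a quick proof of Khovanov's theorem on comultiplication.

The categories, functors and theorems below are Khovanov's, and the ingredients of our proof have earlier sources. It is classical that the Hilbert polynomial determines the class of a sheaf in $K_0(\PP^n)$, see~\cite[Exercise~19.18]{Eis} and~\cite{Chan}; Lemma~\ref{lem_syzygy} is an equivariant form of this fact. Eisenbud and Schreyer~\cite[Section~6]{ES} compute the cohomology of pushforwards from products of projective spaces by the K\"unneth formula. The closest antecedents are in Khovanov's own papers. In~\cite[Section~3.2]{Kh1} he compares Hilbert polynomials to find the multiplicities in his splitting, and remarks that the nonequivariant functors $R\Gamma(\PP^n,\mcF(-k))$ are monoidal. In~\cite[Remark~4.5]{Kh2} the functor $R\Gamma(\PP^n,\mcF(-1))$ serves as a derived counit on the colimit. Studying $\UzeroA$ through its values at powers of $q$ is also standard, see~\cite{HH,GMSW}. Our contribution is the observation that the equivariant Hilbert polynomial is itself the required isomorphism.

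\section{The integral form of the Cartan subalgebra}

Put $\mcA=\Z[q,q^{-1}]$, $[a]=(q^a-q^{-a})/(q-q^{-1})$ and $[n]!=[1][2]\cdots[n]$. For $c\in\Z$ and $n\ge 0$, Lusztig's elements~\cite{Lus} of $\Q(q)[K^{\pm1}]$ are
\begin{equation}\label{eq_B}
B_{c,n}=\bmat{K}{c}{n}=\frac{1}{[n]!}\prod_{j=0}^{n-1}\frac{q^{c-j}K-q^{j-c}K^{-1}}{q-q^{-1}}.
\end{equation}
By definition, $\UzeroA$ is the $\mcA$-subalgebra that they generate. Grade $\Q(q)[K^{\pm1}]$ by the parity of the exponent of $K$. Then $B_{c,n}$ is homogeneous of the same parity as $n$, so $\UzeroA$ is a $\Z/2$-graded subalgebra.

We need one computation, which is Gauss's $q$-binomial theorem. Let
\[
Q_n(t)=\prod_{j=0}^{n}(1-q^{n-2j}t).
\]

\begin{lem}\label{lem_Gauss}
For $d\ge c$, the coefficient of $t^d$ in $t^c/Q_n(t)$ is the value of $(-1)^nB_{c,n}$ at $K=q^{-d-1}$.
\end{lem}

\begin{proof}
Write $1/Q_n(t)=\sum_{e\ge 0}g_et^e$. Comparing coefficients of $t^e$ in
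\[
\frac{1-q^{n+1}t}{Q_n(qt)}=\frac{1-q^{-n-1}t}{Q_n(q^{-1}t)}
\]
gives $[e]\,g_e=[n+e]\,g_{e-1}$. Since $g_0=1$, we get $g_e=[e+1]\cdots[e+n]/[n]!$. Now take $e=d-c$. At $K=q^{-d-1}$, the $j$-th factor in~\eqref{eq_B} equals $-[e+1+j]$.
\end{proof}

\section{The colimit category and its Grothendieck ring}

\subsection{Sheaves, convolution and stabilization}

This subsection sets up the category of~\cite[Section~3]{Kh2}, with proofs of the properties that we use.

\vspace{0.07in}

\noindent
{\bf Projective spaces.}
Fix a field $\kk$. Let $V$ be the representation of $T$ with a basis $u_+,u_-$ of weights $1,-1$, and let $\PP^n$ be the space of lines in $\Sym^nV$. Give the tautological bundle $\mcO(-1)$ its natural $T$-action. The homogeneous coordinate ring of $\PP^n$ is then a polynomial ring in variables of weights $n,n-2,\dots,-n$.

Write $\Coh^T(\PP^n)$ for the category of equivariant coherent sheaves, and $q^a\mcF$ for the twist of $\mcF$ by the character of weight $a$. A finite-dimensional representation $W$ of $T$ with weight spaces $W_a$ has character $\ch W=\sum_a(\dim W_a)\,q^a\in\mcA$.

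Multiplying lines in the domain $\Sym\,V$ defines equivariant morphisms
\[
f_{n,m}:\PP^n\times\PP^m\lra\PP^{n+m},\quad(\ell,\ell')\mapsto\ell\ell',
\qquad\quad
i_n:\PP^n\lra\PP^{n+2},\quad \ell\mapsto u_+u_-\ell.
\]
In the language of divisors on $\PP^1$, the first is addition and the second adds the two $T$-fixed points. Multiplication identifies $\ell\otimes\ell'$ with $\ell\ell'$, and $u_+u_-$ has weight zero. Hence there are equivariant isomorphisms
\begin{equation}\label{eq_pullback}
f_{n,m}^*\mcO(1)\cong\mcO(1)\boxtimes\mcO(1),\qquad i_n^*\mcO(1)\cong\mcO(1).
\end{equation}
The projective morphism $f_{n,m}$ is finite, because the ample bundle $\mcO(1)\boxtimes\mcO(1)$ is trivial on its fibers. Therefore the convolution
\[
\mcF\star\mcG=(f_{n,m})_*(\mcF\boxtimes\mcG)
\]
is coherent and exact in each variable. The map $i_n$ is a linear embedding, so $\iota_n=(i_n)_*$ is exact and fully faithful.

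\vspace{0.07in}

\noindent
{\bf The colimit.}

\begin{definition}
For $\epsilon=0,1$, let $\Coh^{\epsilon,T}_{\PP}$ be the colimit of the categories $\Coh^T(\PP^n)$, $n\equiv\epsilon \pmod 2$, along the functors $\iota_n$. Its objects are the objects of these categories, and morphisms are computed after pushing forward to a common $\PP^N$. Put $\Coh^T_{\PP}=\Coh^{0,T}_{\PP}\oplus\Coh^{1,T}_{\PP}$.
\end{definition}

\begin{prop}\label{prop_colimit}
Each $\Coh^{\epsilon,T}_{\PP}$ is abelian, and its short exact sequences are those coming from some $\Coh^T(\PP^n)$. Convolution descends to a biexact symmetric monoidal product on $\Coh^T_{\PP}$, with unit $\mcO_{\PP^0}$.
\end{prop}

\begin{proof}
Any finite diagram comes from a single $\Coh^T(\PP^n)$. Kernels and cokernels can be computed there, since all $\iota_n$ are exact and fully faithful. This proves the first sentence.

Consider an expression built from sheaves $\mcF_1,\dots,\mcF_r$ by convolutions and $s$ applications of the functors $\iota_n$. It is canonically the pushforward of $\mcF_1\boxtimes\dots\boxtimes\mcF_r$ along
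\[
(\ell_1,\dots,\ell_r)\longmapsto(u_+u_-)^s\ell_1\cdots\ell_r.
\]
This map does not depend on the bracketing, on the order of multiplication, or on where the $\iota_n$ are inserted. So $\star$ descends to the colimit and inherits its associativity, symmetry and unit constraints from $\boxtimes$. Biexactness is checked at a finite stage.
\end{proof}

Convolution and stabilization commute with the twists $q^a$. Thus $K_0(\Coh^T_{\PP})$ is a $\Z/2$-graded $\mcA$-algebra, in which a sheaf on $\PP^n$ has the parity of $n$.

\subsection{The equivariant Hilbert polynomial}

The equivariant Hilbert function of $\mcF\in\Coh^T(\PP^n)$ is
\[
h_{\mcF}(d)=\ch H^0(\PP^n,\mcF(d))\in\mcA,\qquad d\in\Z.
\]
We use Serre's theorems that the cohomology of a coherent sheaf $\mcF$ on $\PP^n$ is finite-dimensional and that $H^i(\mcF(d))=0$ for $i>0$ and $d\gg0$~\cite[III.5.2]{Har}.

\begin{lem}\label{lem_formal}
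We have $h_{q^a\mcF}=q^ah_{\mcF}$, $\ h_{\iota_n\mcF}=h_{\mcF}$ and $h_{\mcF\star\mcG}=h_{\mcF}h_{\mcG}$. If $0\to\mcF'\to\mcF\to\mcF''\to0$ is exact, then $h_{\mcF}(d)=h_{\mcF'}(d)+h_{\mcF''}(d)$ for $d\gg0$.
\end{lem}

\begin{proof}
The first equality is clear. By~\eqref{eq_pullback} and the projection and K\"unneth formulas,
\[
H^0\bigl((\iota_n\mcF)(d)\bigr)\cong H^0(\mcF(d)),\qquad
H^0\bigl((\mcF\star\mcG)(d)\bigr)\cong H^0\bigl(\mcF(d)\boxtimes\mcG(d)\bigr)\cong H^0(\mcF(d))\otimes H^0(\mcG(d))
\]
as representations of $T$. The last statement holds because $H^1(\mcF'(d))=0$ for $d\gg0$.
\end{proof}

The next lemma recovers the class of a sheaf from any tail of its Hilbert function.

\begin{lem}\label{lem_syzygy}
Let $\mcF\in\Coh^T(\PP^n)$ and $d_0\in\Z$. Define $a_c\in\mcA$ by
\begin{equation}\label{eq_series}
\sum_{d\ge d_0}h_{\mcF}(d)\,t^d=\frac{\sum_c a_ct^c}{Q_n(t)}.
\end{equation}
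Then only finitely many $a_c$ are nonzero, and $[\mcF]=\sum_ca_c[\mcO(-c)]$ in $K_0(\Coh^T(\PP^n))$.
\end{lem}

\begin{proof}
Let $S$ be the homogeneous coordinate ring of $\PP^n$. The $S$-module $M=\bigoplus_{d\ge d_0}H^0(\mcF(d))$ is bigraded by degree and weight, and its associated equivariant sheaf is $\mcF$~\cite[II.5.15]{Har}. It is finitely generated. Indeed, ignoring $T$, a finite sum of line bundles surjects onto $\mcF$~\cite[II.5.18]{Har}, and by Serre vanishing the surjection is onto on sections in all large degrees. The remaining part of $M$ is finite-dimensional.

Form the minimal free resolution of $M$, choosing bihomogeneous generators at each step. It is finite by Hilbert's syzygy theorem~\cite[Theorem~1.13]{Eis}. Its terms are finite sums of modules $q^aS(-c)$, free on one generator of degree $c$ and weight $a$. Such a module has Hilbert series $q^at^c/Q_n(t)$ and associated sheaf $q^a\mcO(-c)$. Taking the Hilbert series and taking the class of the associated sheaf are both additive on exact sequences. So the alternating sum over the resolution gives~\eqref{eq_series} and the formula for $[\mcF]$, with the same coefficients $a_c$.
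\end{proof}

With $a_c$ as in~\eqref{eq_series}, set
\begin{equation}\label{eq_P}
P_{\mcF}=\sum_ca_cB_{c,n}\in\UzeroA.
\end{equation}
Comparing coefficients of $t^d$ in~\eqref{eq_series} and using Lemma~\ref{lem_Gauss}, we get
\begin{equation}\label{eq_values}
P_{\mcF}(q^{-d-1})=(-1)^nh_{\mcF}(d),\qquad d\gg0.
\end{equation}
A nonzero Laurent polynomial over the field $\Q(q)$ has finitely many roots. Hence~\eqref{eq_values} characterizes $P_{\mcF}$, which in particular does not depend on $d_0$. We call $P_{\mcF}$ the \emph{equivariant Hilbert polynomial} of $\mcF$.

\vspace{0.07in}

\noindent
{\bf The isomorphism.}

\begin{thm}[Khovanov's categorification of the integral Cartan algebra]\label{thm_main}
The assignment $[\mcF]\mapsto P_{\mcF}$ defines an isomorphism of $\Z/2$-graded $\mcA$-algebras
\[
\Psi:K_0(\Coh^T_{\PP})\stackrel{\cong}{\lra}\UzeroA.
\]
It takes the class of $\mcO_{\PP^n}(-c)$ to $B_{c,n}$ for all $c\in\Z$ and $n\ge0$, and it takes convolution to multiplication.
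\end{thm}

\begin{proof}
For $\mcF=\mcO_{\PP^n}(-c)$ and $d_0=c$, the series~\eqref{eq_series} is $t^c/Q_n(t)$, so $P_{\mcF}=B_{c,n}$. In particular, the unit object $\mcO_{\PP^0}$ has Hilbert polynomial $1$.

By Lemma~\ref{lem_formal} and the characterization~\eqref{eq_values}, $P_{\mcF}$ is additive on short exact sequences, and
\[
P_{q^a\mcF}=q^aP_{\mcF},\qquad P_{\iota_n\mcF}=P_{\mcF},\qquad P_{\mcF\star\mcG}=P_{\mcF}P_{\mcG}.
\]
The signs agree because $\iota_n$ raises $n$ by two and convolution adds the dimensions of the projective spaces. In view of Proposition~\ref{prop_colimit}, $\Psi$ is a well-defined homomorphism of $\mcA$-algebras. By~\eqref{eq_P}, it lands in $\UzeroA$ and preserves parity. Its image is a subalgebra containing all the generators $B_{c,n}$, so $\Psi$ is surjective.

Since $\Psi$ preserves parity, it suffices to check injectivity on homogeneous elements. After stabilizing and taking direct sums, such an element has the form $[\mcF]-[\mcG]$ with $\mcF$ and $\mcG$ on the same $\PP^n$. If $P_{\mcF}=P_{\mcG}$, then by~\eqref{eq_values} there is $d_0$ with $h_{\mcF}(d)=h_{\mcG}(d)$ for all $d\ge d_0$. Lemma~\ref{lem_syzygy}, applied with this $d_0$, gives $[\mcF]=[\mcG]$.
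\end{proof}

\begin{remark}
Some inputs of the original proof now appear as consequences. By~\eqref{eq_P} and surjectivity, the $B_{c,n}$ span $\UzeroA$ over $\mcA$. Applying~\eqref{eq_P} to $\iota_n\mcO(-c)$ with $d_0=c$, and using $Q_{n+2}(t)=(1-q^{n+2}t)(1-q^{-n-2}t)\,Q_n(t)$, gives the lowering relation of~\cite[Proposition~6.1]{GMSW}:
\[
B_{c,n}=B_{c,n+2}-(q^{n+2}+q^{-n-2})B_{c+1,n+2}+B_{c+2,n+2}.
\]
Khovanov's splitting of certain convolutions of line bundles into sums of line bundles~\cite{Kh1} is a separate statement about objects. We neither use nor reprove it.
\end{remark}

\begin{remark}
The argument also works without the torus, with $q=1$ and $Q_n(t)=(1-t)^{n+1}$. Stabilize along the one-step embeddings $\ell\mapsto u_+\ell$ and drop the sign in~\eqref{eq_values}. Then the ordinary Hilbert polynomial, evaluated at $d=-x-1$, identifies the Grothendieck ring of the colimit with the ring of integer-valued polynomials in $x$. It takes $[\mcO_{\PP^n}(-c)]$ to $(-1)^n\binom{x+c}{n}$, as in~\cite[Section~5]{Kh2}.
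\end{remark}

\section{Comultiplication in \texorpdfstring{$\UzeroA$}{U(0,A)}}\label{sec_Delta}

This section is an application and plays no part in the proof of Theorem~\ref{thm_main}.

Following~\cite[Section~4]{Kh2}, form $\Coh^T_{\PP\times\PP}$ from the categories $\Coh^T(\PP^n\times\PP^m)$ by stabilizing in each factor separately. Let $\delta_n$ be the diagonal embedding of $\PP^n$, and put $\Delta^\heartsuit\mcF=(\delta_n)_*(\mcF(1))$. By~\eqref{eq_pullback} this commutes with stabilization, so it defines an exact functor $\Coh^T_{\PP}\to\Coh^T_{\PP\times\PP}$.

Thomason's projective bundle theorem~\cite{Tho} shows that $K_0(\Coh^T(\PP^n))$ is free over $\mcA$ on the classes $[\mcO(-c)]$, $0\le c\le n$, and that $K_0(\Coh^T(\PP^n\times\PP^m))$ is free on the external products of such classes. Passing to the colimit, we see that $\boxtimes$ identifies $K_0(\Coh^T_{\PP\times\PP})$ with $K_0(\Coh^T_{\PP})\otimes_{\mcA}K_0(\Coh^T_{\PP})$, and that $\UzeroA$ is flat over $\mcA$. Hence $\UzeroA\otimes_{\mcA}\UzeroA$ embeds in $\Q(q)[K_1^{\pm1},K_2^{\pm1}]$. In these terms the standard coproduct $\Delta_{\mcU}$ is the substitution $K\mapsto K_1K_2$.

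Let $\Phi[\mcF]=(-1)^nP_{\mcF}$ for $\mcF$ on $\PP^n$. This is the parity twist of $\Psi$, and its value at $K=q^{-d-1}$ is $h_{\mcF}(d)$ for $d\gg0$.

\begin{thm}[{\cite[Theorem~4.4]{Kh2}}]
We have $(\Phi\otimes\Phi)\circ K_0(\Delta^\heartsuit)=\Delta_{\mcU}\circ\Phi$.
\end{thm}

\begin{proof}
For $\mcF$ on $\PP^n$, write $[\Delta^\heartsuit\mcF]=\sum_{b,c}a_{b,c}[\mcO(-b)\boxtimes\mcO(-c)]$ with $a_{b,c}\in\mcA$. Tensor with $\mcO(d)\boxtimes\mcO(e)$ and take equivariant Euler characteristics. For $d,e\gg0$, the projection formula, the K\"unneth formula and Serre vanishing give
\[
h_{\mcF}(d+e+1)=\sum_{b,c}a_{b,c}\,h_{\mcO(-b)}(d)\,h_{\mcO(-c)}(e).
\]
The two sides are the values of $\Delta_{\mcU}\Phi[\mcF]$ and $(\Phi\otimes\Phi)[\Delta^\heartsuit\mcF]$ at $(K_1,K_2)=(q^{-d-1},q^{-e-1})$. Laurent polynomials in two variables that agree on a product of two infinite sets are equal.
\end{proof}

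\end{document}
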